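\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ko}{\mathcal{K}^n_{\mathrm{o}}}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}

\title[$L_p$ affine inequalities without symmetrization]{General $L_p$ affine isoperimetric inequalities without symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Petty's projection inequality \bcite{Petty71} bounds the volume of the polar projection body of a convex body in terms of the volume of the body itself. It is an affine strengthening of the isoperimetric inequality, and ellipsoids are its only extremals. Lutwak, Yang, and Zhang \bcite{LYZ00} found its $L_p$ analogue. Ludwig's work on valuations \bcite{Ludwig} then placed their $L_p$ projection operator in a two-parameter family, and Haberl and Schuster \bcite{HS} proved the sharp inequality for the whole family. The purpose of this article is to give a short proof of their theorem, equality conditions included, that uses no symmetrization.

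Let $\Ko$ be the class of compact convex sets in $\R^n$, $n\ge2$, having the origin as an interior point. We write $V$ for volume, $B$ for the closed unit ball, and a star for polarity. The nonsymmetric $L_p$ projection and moment operators $\Pi_p^\pm$ and $\mathrm{M}_p^\pm$ are recalled in Section 3. Fix $1<p<\infty$ and $c_1,c_2\ge0$ with $c_1+c_2>0$, and put
\[
\Phi_pK=c_1\cdot\Pi_p^+K+_pc_2\cdot\Pi_p^-K,\qquad
\Psi_pK=c_1\cdot\mathrm{M}_p^+K+_pc_2\cdot\mathrm{M}_p^-K.
\]
The main theorem of \bcite{HS} reads as follows.

\begin{theo}\label{main1}
Every $K\in\Ko$ satisfies
\[
V(K)^{n/p-1}V(\Phi_p^*K)\le V(B)^{n/p-1}V(\Phi_p^*B).
\]
Equality holds precisely for origin-centered ellipsoids.
\end{theo}

Petty derived his projection inequality from the Busemann--Petty centroid inequality \bcite{Petty61}. We proceed in the same order, and first prove the general $L_p$ centroid inequality, which is also due to Haberl and Schuster.

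\begin{theo}\label{main2}
Every $L\in\Ko$ satisfies
\[
V(L)^{-n/p-1}V(\Psi_pL)\ge V(B)^{-n/p-1}V(\Psi_pB).
\]
Equality holds precisely for origin-centered ellipsoids.
\end{theo}

The earlier proofs known to us all rest on Steiner symmetrization or on shadow systems. Following \bcite{LYZ00}, Haberl and Schuster reduce Theorem \ref{main1} to smooth bodies, symmetrize, pass to a limit, and identify the extremals through Gruber's characterization of ellipsoids. The Orlicz projection inequality of Lutwak, Yang, and Zhang \bcite{LYZproj} dispenses with the reduction. Its equality statement does not cover $c_1c_2=0$, where B\"or\"oczky \bcite{Boroczky} showed that the maximizers are ellipsoids by comparing shadow boundaries. Direct treatments of centroid inequalities are found in \bcite{CG,LiLeng,LYZcent,PP}, and a recent rigidity theorem for $c_1=c_2$ in \bcite{DaiWang}.

The shortest earlier proof we know of the inequality in Theorem \ref{main1} is that of Mar\'in Sola \bcite{MarinSola}, who extends an argument of Milman and Yehudayoff \bcite{MY} for $p=1$. It invokes the convexity of volume along shadow systems, the compatibility of these systems with $L_p$ addition, the convergence of iterated Steiner symmetrals, and the continuity of $\Phi_p^*$. It does not address equality.

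Our proof replaces all of this by one explicit map. Suppose that $V(L)=V(B)$, and let $T$ be the volume preserving Knothe map from $B$ to $L$. We lift $T$ to the sphere $S^{n+1}$ and convolve it with the derivative of the kernel that defines $\Psi_p$. The result is a map $F$ on $B$. By Young's inequality, $F$ takes its values in $\Psi_pL$. By H\"older's inequality, its Jacobian is at least one when $\Psi_pB=B$. This is Theorem \ref{main2}, and equality in Young's inequality makes $T$ linear. No smoothness of the bodies, approximation, or characterization of ellipsoids is needed. The only geometric inequality we quote is the $L_p$ Minkowski inequality, which serves to pass from Theorem \ref{main2} to Theorem \ref{main1}.

That passage is not new; it is the duality argument of \bcite{Petty71,Lutwak86,LYZ00,HS}. Triangular maps were used to prove volume inequalities by Knothe \bcite{Knothe} and by Gromov (see the appendix of \bcite{MS}), and transport is combined with H\"older's inequality in the proof of the Sobolev inequality in \bcite{CNV}. The differentiation formula of Section 4 is a spherical counterpart of Price's formula \bcite{Price} for Gaussian vectors. What we have not found in the literature is the map $F$ and its use for these inequalities.

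\section{Background Material}

This section collects standard facts on convex bodies, for which we refer to \bcite{Schneider}, and on triangular maps.

The support function of $K\in\Ko$ is $h(K,\xi)=\max\{\xi\cdot y:y\in K\}$, and its polar body is $K^*=\{\xi:h(K,\xi)\le1\}$. Integration in polar coordinates gives
\begin{equation}\label{polar}
\frac{n+p}{n}\int_{K^*}h(K,y)^p\,dy=V(K^*).
\end{equation}
The body $c_1\cdot K+_pc_2\cdot L$ has support function $(c_1h(K,\cdot)^p+c_2h(L,\cdot)^p)^{1/p}$. If $S(K,\cdot)$ is the surface area measure of $K$, put $dS_p(K,\cdot)=h(K,\cdot)^{1-p}\,dS(K,\cdot)$ and
\[
V_p(K,L)=\frac1n\int_{S^{n-1}}h(L,u)^p\,dS_p(K,u).
\]
The $L_p$ Minkowski inequality \bcite{Lutwak93}, a consequence of Minkowski's first inequality and H\"older's inequality, says that
\begin{equation}\label{mink}
V_p(K,L)\ge V(K)^{1-p/n}V(L)^{p/n},\qquad K,L\in\Ko,
\end{equation}
and that equality holds exactly when $K=\lambda L$ for some $\lambda>0$.

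Let $U$ be the interior of $B$. We call a continuous map $G:U\to\R^n$ \emph{triangular} if each component $G_k$ depends only on $x_1,\dots,x_k$ and has a continuous, positive partial derivative $\partial_kG_k$. No other derivatives are required to exist. We write $J_G=\prod_{k=1}^n\partial_kG_k$.

Such a map is injective: if two points first differ in the $k$th coordinate, then $G_k$ separates them. Fubini's theorem and the one-dimensional substitutions $y_k=G_k(x)$, carried out for $k=n,\dots,1$, give
\begin{equation}\label{subst}
\int_Uf(G(x))J_G(x)\,dx=\int_{G(U)}f(y)\,dy
\end{equation}
for Borel functions $f\ge0$. We recall Knothe's construction \bcite{Knothe}.

\begin{lemma}\label{knothe}
If $L\in\Ko$ and $V(L)=V(B)$, there is a triangular map $T$ of $U$ onto $\operatorname{int}L$ with $J_T=1$.
\end{lemma}

\begin{proof}
Let $m_k(y_1,\dots,y_k)$ be the $(n-k)$-dimensional volume of the slice of $\operatorname{int}L$ on which the first $k$ coordinates are $y_1,\dots,y_k$. Thus $m_0=V(L)$, and $m_n$ is the indicator function of $\operatorname{int}L$. By convexity, $m_k$ is positive and continuous on the projection of $\operatorname{int}L$ to $\R^k$. The functions
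\[
H^L_k(y)=\frac{1}{m_{k-1}(y_1,\dots,y_{k-1})}\int_{-\infty}^{y_k}m_k(y_1,\dots,y_{k-1},t)\,dt,\qquad y\in\operatorname{int}L,
\]
are continuous, and $H_k^L$ increases from $0$ to $1$ in $y_k$, with derivative $m_k/m_{k-1}$. The product of these derivatives is $1/V(L)$. Solving for one coordinate at a time shows that $H^L$ is a homeomorphism onto $(0,1)^n$. By the one-dimensional chain rule, $T=(H^L)^{-1}\circ H^B$ has the required properties.
\end{proof}

\section{General $L_p$ Projection and Moment Bodies}

Here we express both operators through a single convex function and record their duality. Let $t_\pm=\max\{\pm t,0\}$ and $\gamma^{-1}=\int_B(y_1)_+^p\,dy$. For $K\in\Ko$, the bodies $\Pi_p^\pm K,\mathrm{M}_p^\pm K\in\Ko$ are given by
\begin{align*}
h(\Pi_p^\pm K,\xi)^p&=\frac{\gamma}{n+p}\int_{S^{n-1}}(\xi\cdot u)_\pm^p\,dS_p(K,u),\\
h(\mathrm{M}_p^\pm K,\xi)^p&=\gamma\int_K(\xi\cdot y)_\pm^p\,dy.
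\end{align*}
As in \bcite{HS}, the constants make all four operators fix $B$.

Multiplying $c_1$ and $c_2$ by a common factor dilates $\Phi_pK$ and $\Psi_pK$ by a factor independent of $K$. Interchanging $c_1$ and $c_2$ reflects these bodies in the origin. Neither operation affects the theorems, so from now on we assume
\[
c_1+c_2=1,\qquad c_1>0.
\]
Then $\Phi_pB=\Psi_pB=B$. With $\varphi(t)=\gamma(c_1t_+^p+c_2t_-^p)$ we have $\int_B\varphi(y_1)\,dy=1$ and
\begin{equation}\label{defs}
h(\Phi_pK,\xi)^p=\frac{1}{n+p}\int_{S^{n-1}}\varphi(\xi\cdot u)\,dS_p(K,u),\qquad
h(\Psi_pL,\xi)^p=\int_L\varphi(\xi\cdot y)\,dy.
\end{equation}
For $A\in\mathrm{GL}(n)$ the operators transform by (see \bcite{Ludwig})
\begin{equation}\label{linear}
\Phi_p(AK)=|\det A|^{1/p}A^{-\mathrm{T}}\Phi_pK,\qquad \Psi_p(AL)=|\det A|^{1/p}A\Psi_pL.
\end{equation}
In particular, origin-centered ellipsoids give equality in both theorems.

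The function $\psi=\varphi'/p$ is continuous and nondecreasing, and $t\psi(t)=\varphi(t)$. Since $\varphi$ lies above its tangent at $t$, we have Young's inequality
\begin{equation}\label{young}
p\,s\,\psi(t)\le\varphi(s)+(p-1)\varphi(t),\qquad s,t\in\R.
\end{equation}
If equality holds, then $\varphi$ is affine between $s$ and $t$. As $\varphi$ is strictly convex on $[0,\infty)$, \emph{equality in \eqref{young} implies $s_+=t_+$.}

\begin{lemma}\label{dual}
For $K,L\in\Ko$,
\[
V_p(K,\Psi_pL)=\frac{n+p}{n}\int_Lh(\Phi_pK,y)^p\,dy.
\]
\end{lemma}

\begin{proof}
By \eqref{defs} and Fubini's theorem, both sides equal
\[
\frac1n\int_{S^{n-1}}\int_L\varphi(u\cdot y)\,dy\,dS_p(K,u).\qedhere
\]
\end{proof}

\section{Spherical Convolution and Triangular Maps}

This section contains the key step. We show that convolution on $S^{n+1}$ preserves triangular maps, and that it averages all their diagonal derivatives against the same probability density.

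For $v\in S^{n+1}\subset\R^{n+2}$ write $v'=(v_1,\dots,v_n)$, and let $\sigma$ be surface measure on $S^{n+1}$ divided by $2\pi$. In the coordinates
\[
v=\bigl(y,\sqrt{1-|y|^2}\cos\alpha,\sqrt{1-|y|^2}\sin\alpha\bigr),\qquad y\in U,\ 0\le\alpha<2\pi,
\]
the surface element is $dy\,d\alpha$. Hence $v\mapsto v'$ carries $\sigma$ to Lebesgue measure on $U$. This is Archimedes' theorem, and it is the reason for adding two dimensions.

For every $u\in S^{n+1}$,
\begin{equation}\label{norm}
\int\varphi(u\cdot v)\,d\sigma(v)=1,\qquad \int\psi(u\cdot v)\,v\,d\sigma(v)=u.
\end{equation}
Indeed, the first integral does not depend on $u$, and for $u=e_1$ it is $\int_B\varphi(y_1)\,dy$. The second is a multiple of $u$ by symmetry, and its inner product with $u$ is the first.

For $f\in L^1(\sigma)$ define
\[
\mathrm{C}f(u)=\int\psi(u\cdot v)f(v)\,d\sigma(v),\qquad u\in S^{n+1}.
\]
The function $\mathrm{C}f$ is continuous, and the invariance of $\sigma$ gives
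\begin{equation}\label{commute}
(\mathrm{C}f)\circ R=\mathrm{C}(f\circ R),\qquad R\in\mathrm{O}(n+2).
\end{equation}
Finally, we lift $x\in B$ to the point $\hat x=(x,\sqrt{1-|x|^2},0)\in S^{n+1}$.

\begin{lemma}\label{key}
Let $T$ be a bounded triangular map with $J_T=1$. Then the continuous map
\begin{equation}\label{defF}
F(x)=\int\psi(\hat x\cdot v)\,T(v')\,d\sigma(v),\qquad x\in B,
\end{equation}
is triangular on $U$, and $J_F\ge1$.
\end{lemma}

\begin{proof}
Fix $k$. For $v'\in U$, and hence for almost all $v$, put
\[
f(v)=T_k(v'),\qquad g(v)=v_{n+1}\,\partial_kT_k(v').
\]
Since $T_k$ is bounded and increasing in its $k$th variable, $\partial_kT_k$ is integrable over $U$. Thus $f,g\in L^1(\sigma)$.

The function $f$ is invariant under the orthogonal maps that fix $e_1,\dots,e_k$. By \eqref{commute}, so is $\mathrm{C}f$. Therefore $F_k(x)=\mathrm{C}f(\hat x)$ depends only on $x_1,\dots,x_k$.

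Let $R_t$ be the rotation of the $(e_k,e_{n+1})$-plane given by
\[
(R_tv)_k=v_k\cos t+v_{n+1}\sin t,\qquad (R_tv)_{n+1}=v_{n+1}\cos t-v_k\sin t.
\]
If $v_{n+2}\ne0$, then $(R_tv)'$ stays in $U$, and $\frac{d}{dt}f(R_tv)=g(R_tv)$. Integrating in $t$ and using Fubini's theorem and \eqref{commute}, we get
\[
\mathrm{C}f(R_tu)-\mathrm{C}f(u)=\int_0^t\mathrm{C}g(R_su)\,ds.
\]
Take $u=\hat x$, where $x\in U$, and put $r=\sqrt{1-|x|^2}>0$. For small $t$, the point $R_t\hat x$ is the lift of a point that moves from $x$ parallel to $e_k$ with initial velocity $re_k$. Hence
\[
\partial_kF_k(x)=\frac{\mathrm{C}g(\hat x)}{r}
=\int\frac{v_{n+1}}{r}\,\psi(x\cdot v'+rv_{n+1})\,\partial_kT_k(v')\,d\sigma(v),
\]
and this is continuous in $x$. Subtracting a term that is odd in $v_{n+1}$, we obtain
\begin{equation}\label{average}
\partial_kF_k(x)=\int\partial_kT_k(v')\,w_x(v)\,d\sigma(v),
\end{equation}
where
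\[
w_x(v)=\frac{v_{n+1}}{r}\bigl[\psi(x\cdot v'+rv_{n+1})-\psi(x\cdot v')\bigr].
\]

The weight $w_x$ does not depend on $k$. It is nonnegative because $\psi$ is nondecreasing. By oddness and \eqref{norm},
\[
\int w_x\,d\sigma=\frac1r\int\psi(\hat x\cdot v)\,v_{n+1}\,d\sigma(v)=\frac{\hat x_{n+1}}{r}=1.
\]
So \eqref{average} shows that $\partial_kF_k>0$, and H\"older's inequality for $n$ functions gives
\[
J_F(x)^{1/n}=\prod_{k=1}^n\Bigl(\int\partial_kT_k(v')\,w_x(v)\,d\sigma(v)\Bigr)^{1/n}
\ge\int J_T(v')^{1/n}w_x(v)\,d\sigma(v)=1.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

We apply Lemma \ref{key} to the Knothe map to obtain Theorem \ref{main2}, and then deduce Theorem \ref{main1}. By \eqref{linear}, only the necessity of the equality conditions has to be shown.

\begin{proof}[Proof of Theorem \ref{main2}]
After a dilation, $V(L)=V(B)$, and the claim becomes $V(\Psi_pL)\ge V(B)$. Take $T$ from Lemma \ref{knothe} and define $F$ by \eqref{defF}.

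Let $\xi\in\R^n$ satisfy $h(\Psi_pL,\xi)=1$. By Archimedes' theorem, \eqref{subst} and \eqref{defs},
\[
\int\varphi(\xi\cdot T(v'))\,d\sigma(v)=\int_L\varphi(\xi\cdot y)\,dy=1.
\]
Hence \eqref{young} and \eqref{norm} give, for every $x\in B$,
\begin{equation}\label{incl}
\xi\cdot F(x)\le\frac1p\int\varphi(\xi\cdot T(v'))\,d\sigma(v)+\frac{p-1}{p}\int\varphi(\hat x\cdot v)\,d\sigma(v)=1.
\end{equation}
This means that $F(B)\subseteq\Psi_pL$. By \eqref{subst} and Lemma \ref{key},
\[
V(\Psi_pL)\ge V(F(U))=\int_UJ_F(x)\,dx\ge V(B).
\]

Suppose that equality holds. Then $\Psi_pL\setminus F(B)$ is a relatively open null subset of the convex body $\Psi_pL$, so it is empty. For each $\xi$ as above, some $x\in B$ therefore gives equality in \eqref{incl}. By the equality condition in \eqref{young} and continuity,
\[
(\xi\cdot T(v'))_+=(\hat x\cdot v)_+\qquad\text{whenever }v'\in U.
\]
The left side has the same value at $v=e_{n+1}$ and at $v=-e_{n+1}$. Thus $\hat x_{n+1}=0$, so that $|x|=1$ and $\hat x\cdot v=x\cdot v'$.

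Taking for $\xi$ suitable positive multiples of $e_k$ and of $-e_k$, we find nonzero vectors $a,b\in\R^n$ with
\[
T_k(y)_+=(a\cdot y)_+,\qquad T_k(y)_-=(b\cdot y)_+,\qquad y\in U.
\]
These two functions are never both positive, so $b=-\lambda a$ for some $\lambda>0$. Hence
\[
T_k(y)=(a\cdot y)_+-\lambda(a\cdot y)_-.
\]
The one-sided derivatives of $t\mapsto T_k(te_k)$ at $0$ are $a_k$ and $\lambda a_k$, in some order. Both equal $\partial_kT_k(0)>0$, so $\lambda=1$. Thus every component of $T$ is linear. Since $\operatorname{int}L=T(U)$, the body $L$ is an origin-centered ellipsoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $L=\Phi_p^*K$. Lemma \ref{dual} and \eqref{polar} give $V(L)=V_p(K,\Psi_pL)$. By \eqref{mink} and Theorem \ref{main2},
\[
V(L)\ge V(K)^{1-p/n}V(\Psi_pL)^{p/n}\ge V(K)^{1-p/n}\,\frac{V(L)^{1+p/n}}{V(B)}.
\]
This rearranges to $V(K)^{n/p-1}V(L)\le V(B)^{n/p}$, which is the assertion because $\Phi_p^*B=B$.

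If equality holds, then $L$ is an origin-centered ellipsoid by Theorem \ref{main2}, and so is $\Psi_pL$ by \eqref{linear}. Equality in \eqref{mink} makes $K$ a dilate of this ellipsoid.
\end{proof}

Haberl and Schuster also extend Theorem \ref{main2} to star bodies $L$, that is, to star-shaped sets with a positive continuous radial function $\rho(L,\cdot)$. For completeness we recall how this follows from Theorem \ref{main1}. Lemma \ref{dual} holds for such $L$ with the same proof. With $K=\Psi_pL$, polar coordinates, H\"older's inequality and Theorem \ref{main1} yield
\begin{align*}
V(K)=V_p(K,\Psi_pL)&=\frac1n\int_{S^{n-1}}\rho(L,u)^{n+p}\rho(\Phi_p^*K,u)^{-p}\,du\\
&\ge V(L)^{1+p/n}V(\Phi_p^*K)^{-p/n}\ge\frac{V(L)^{1+p/n}V(K)^{1-p/n}}{V(B)}.
\end{align*}
This is the inequality of Theorem \ref{main2}. In the case of equality, $K$ is an origin-centered ellipsoid and $L$ is a dilate of $\Phi_p^*K$, so $L$ is an origin-centered ellipsoid as well.

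\end{document}
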